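\documentclass[12pt]{article}
\usepackage{amssymb, amsmath}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PD}{{\rm PD}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ed}{\stackrel{d}{=}}
\def\endpf{\hfill $\Box$ \vskip0.5cm}
\def\proof{\noindent{\it Proof.\ }}
\newtheorem{theorem}{\large Theorem}
\newtheorem{proposition}[theorem]{\large Proposition}
\newtheorem{corollary}[theorem]{\large Corollary}
\newtheorem{lemma}[theorem]{\large Lemma}

\begin{document}

\title{Characterizations of Poisson-Dirichlet distributions by random deletion and reweighting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Multiply the frequencies of a random discrete distribution by independent copies of a non-negative random variable $W$, a zero weight meaning that the species is deleted, and renormalize. We find all laws that are invariant under this operation, for arbitrary $W$ and with no regularity assumption on the frequencies. If $\log W$ is non-lattice, the non-trivial ones are the mixtures of Poisson-Dirichlet laws $\PD(\alpha,0)$. This removes the hypotheses on densities, moments and growth from theorems of Ruzmaikina-Aizenman and Arguin. The case of Bernoulli weights solves the classification problems for thinning posed by Starr, Vermesi and Wei. We then reach the whole Ewens-Pitman family by requiring invariance for all bounded weights, after tilting by the power $-\theta$ of the normalizing sum. For $-1<\theta<0$ the only solutions are the laws $\PD(\alpha,\theta)$. For $\theta>0$ the solutions are indexed by a measure on the $\alpha$-axis, and the point masses give the two-parameter family with exactly its known range of parameters.
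\end{abstract}
\tableofcontents

\section{Introduction}

Kingman \cite{K78a} showed that the Ewens sampling formula can be recognized from its response to the removal of a species. It is the only partition structure of full support for which deleting the species of a randomly chosen individual leaves a sample from the same structure, whatever the number of individuals removed. Gnedin, Haulk and Pitman \cite{GHP} allowed the remaining sample to follow a different law, and obtained the two-parameter family of \cite{P95}. A recent relative of their theorem, for Markovian residual fractions, is in \cite{GLMP}. All these results assume some independence between what is removed and what remains.

A second kind of characterization asks for invariance alone. It comes from the cavity method for spin glasses, and concerns the following property of a random discrete distribution, relative to a random weight $W\ge 0$:
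\begin{quote}
if the frequency of each species is multiplied by its own independent copy of $W$, and the products are rescaled to have sum $1$, then the ranked frequencies have the same law as before.
\end{quote}
The Poisson-Dirichlet law $\PD(\alpha,0)$ has this property whenever $0<\E W^\alpha<\infty$. Ruzmaikina and Aizenman \cite{RA} proved a converse, stated for the gaps between competing particles on the line. They assumed that $\log W$ has a density and all exponential moments, and imposed growth conditions on the configuration. Arguin \cite{Arg} deduced a characterization of the mixtures of $\PD(\alpha,0)$ for such weights, and the result became the first step in the study of correlated weights by Arguin and Aizenman \cite{AA}. Shkolnikov \cite{Shk} treated lattice increments with all exponential moments, and certain heavy-tailed increments, for configurations without ties. None of this covers deletion, that is, weights which can vanish. Starr, Vermesi and Wei \cite{SVW} classified the random sequences invariant under all Bernoulli thinnings. They left the corresponding classifications of gap sequences and of partition structures as conjectures.

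We solve the invariance problem here for every $W$. Theorem \ref{main} gives the answer, which depends on whether the non-zero weights are non-lattice, lattice or constant. The same method characterizes the mixtures of Poisson-Kingman laws by a deletion property.

The laws $\PD(\alpha,\theta)$ with $\theta\ne0$ appear when the reweighted frequencies are tilted by a power of their sum. Theorem \ref{tilt}, proved in the last section, lists all laws with this tilted invariance. The ranges $\alpha<0$, $\alpha=0$ and $\alpha>0$ emerge together, as the possible atoms of one spectral measure. In this second theorem invariance is assumed for all bounded weights. We do not treat the tilted problem for a single weight.

\section{Random Discrete Distributions}

A {\em random discrete distribution} is a random sequence $P=(P_1\ge P_2\ge\cdots\ge0)$ with $P_*:=1-\sum_jP_j\ge0$. It is {\em proper} if $P_*=0$ almost surely. By Kingman's correspondence \cite{K78b}, the law of $P$ is equivalent to an exchangeable partition probability function $p$. We write $\bf 0$ for the zero sequence and $\bf 1$ for $(1,0,0,\ldots)$.

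Given a random variable $W\ge0$, let $W_1,W_2,\ldots$ be independent copies of it, independent of $P$, and put
\begin{equation}\label{Z}
Z(W):=\sum_jP_jW_j+P_*\,\E W .
\end{equation}
The last term is omitted if $P$ is proper. Otherwise we assume $\E W<\infty$. When $0<Z(W)<\infty$, the {\em reweighted} distribution $P^W$ is obtained by ranking the numbers $P_jW_j/Z(W)$. For bounded $\xi\ge0$, sampling $n$ individuals from $P$ shows that
\begin{equation}\label{mom}
\E Z(\xi)^n=\sum_{\{B_1,\ldots,B_k\}}p(|B_1|,\ldots,|B_k|)\prod_{i=1}^k\E\,\xi^{|B_i|},
\end{equation}
where the sum is over the partitions of $\{1,\ldots,n\}$.

\paragraph{The two-parameter family}
Let $(x)_n$ denote the rising factorial. For $\theta>-1$, the law $\PD(\alpha,\theta)$ is defined by
\begin{equation}\label{eppf}
p(\lambda_1,\ldots,\lambda_k)=\frac{\prod_{i=1}^{k-1}(\theta+i\alpha)}{(\theta+1)_{n-1}}\prod_{j=1}^k(1-\alpha)_{\lambda_j-1},\qquad n=\sum_j\lambda_j,
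\end{equation}
where either $\max(0,-\theta)\le\alpha\le1$, or $\alpha<0$ and $\theta$ is a positive integer multiple of $-\alpha$. We include the boundary cases $\alpha=1$ and $\alpha=-\theta$, which give $\bf 0$ and $\bf 1$.

Call $W$ a {\em bounded weight} if $\log W$ is bounded. Its power means are $\|W\|_\alpha:=(\E W^\alpha)^{1/\alpha}$, with $\|W\|_0:=\exp\E\log W$. Under $\PD(\alpha,\theta)$ they satisfy the Markov-Krein identity
\begin{equation}\label{MK}
\E Z(W)^{-\theta}=\|W\|_\alpha^{-\theta};
\end{equation}
see \cite{TVY,P18}. To check it, write $W=1+s\xi$ with $\xi\geq 0$ bounded. For small $s$, (\ref{mom}) and (\ref{eppf}) turn the binomial expansion of the left side into
$$
\sum_{k\ge0}\frac{\theta(\theta+\alpha)\cdots(\theta+(k-1)\alpha)}{k!}\Big(\frac{1-\E W^\alpha}{\alpha}\Big)^k=(\E W^\alpha)^{-\theta/\alpha},
$$
with the usual limit at $\alpha=0$. Analyticity in $s$ and homogeneity in $W$ give the general case.

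\paragraph{Sequences up to scale}
Summability plays no part in the first theorem. Let $\cal V$ be the set of sequences $v_1\ge v_2\ge\cdots\ge0$ with $v_1>0$ and $v_j\to0$. The {\em shape} of $v$ is $[v]:=(v_j/v_1)_{j\ge1}$. A random $V\in\cal V$ is {\em $W$-invariant} if the products $V_jW_j$ can almost surely be ranked to form an element $V^W$ of $\cal V$, and
$$[V^W]\ed[V].$$
In terms of the points $\log V_j$, this is the quasi-stationarity of \cite{RA}. For a proper $P$ it is the property $P^W\ed P$, since the shape of a summable sequence determines its normalization.

A {\em profile} is a non-increasing right-continuous function $f:(0,\infty)\to(0,\infty)$ which tends to $0$ at infinity. The relation
\begin{equation}\label{quant}
f(t)>x\iff\nu(x,\infty)>t
\end{equation}
is a bijection between profiles and measures $\nu$ on $(0,\infty)$ having infinite total mass and finite tails $\nu(x,\infty)$, $x>0$. Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit rate Poisson process on $(0,\infty)$. Then $f(\Gamma):=(f(\Gamma_j))_{j\ge1}$ lists the points of a Poisson process with intensity $\nu$. This sequence is summable if and only if $\int_1^\infty f<\infty$, and its normalization then has a Poisson-Kingman law \cite{K75,P03}. The profile $t^{-1/\alpha}$, $0<\alpha<1$, gives $\PD(\alpha,0)$ \cite{PY}.

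The {\em shape} $[f]$ of a profile is the Radon measure $M$ on $(0,\infty)$ with
$$M(s,t]=\log f(s)-\log f(t).$$
It determines $f$ up to a constant factor, and any Radon measure with $M(1,\infty)=\infty$ can occur. Random profiles are always taken to be independent of $\Gamma$.

\paragraph{Characterizations by invariance properties}
Let $W\ge0$ be a random variable which is not almost surely constant. Multiplying $W$ by a constant changes nothing, so we assume that $1$ belongs to its support. Let $H$ be the closed subgroup of $\R$ generated by the support of $\log W$ on the event $\{W>0\}$, and put
$$\varphi(\alpha):=\E(W^\alpha;\,W>0).$$
It is convenient to state the result first under the condition
\begin{equation}\label{reg}
V_j>0\mbox{ for all $j$, almost surely.}
\end{equation}
Section \ref{secfails} shows that dropping (\ref{reg}), and allowing improper frequencies, adds at most the trivial solutions $\bf 0$ and $\bf 1$.

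\begin{theorem}\label{main}
A random sequence $V$ subject to {\rm(\ref{reg})} is $W$-invariant if and only if $[V]\ed[f(\Gamma)]$ for a random profile $f$ of the following form.
\begin{itemize}
\item[\rm(i)] If $H=\R$, then $f(t)=t^{-1/\alpha}$, for a random $\alpha>0$ with $\varphi(\alpha)<\infty$.
\item[\rm(ii)] If $H=h\Z$ with $h>0$, then $f(e^{\alpha h}t)=e^{-h}f(t)$ for all $t$, for a random $\alpha>0$ with $\varphi(\alpha)<\infty$, and $[f(\,\cdot\,/\varphi(\alpha))]\ed[f]$.
\item[\rm(iii)] If $H=\{0\}$, so that $W$ is a Bernoulli variable with mean $q\in(0,1)$, then $[f(\,\cdot\,/q)]\ed[f]$.
\end{itemize}
The law of $[V]$ determines the law of $[f]$.
\end{theorem}

\noindentIn particular, if $\E W^\alpha=\infty$ for every $\alpha>0$, there are no such invariant sequences. The lattice case has solutions other than powers. For example, take any $f_0$ with the scaling property in (ii) and put $f(t)=f_0(e^Ut)$, where $U$ is uniform on $[0,\alpha h]$.

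\begin{corollary}\label{corPD}
Suppose that $H=\R$. A proper random discrete distribution with infinitely many atoms satisfies $P^W\ed P$ if and only if its law is a mixture of the laws $\PD(\alpha,0)$ over those $\alpha\in(0,1)$ for which $\E W^\alpha<\infty$.
\end{corollary}

By {\em $q$-deletion} we mean keeping each term independently with probability $q$. The uniqueness assertion in Theorem \ref{main} allows (iii) to be applied to all $q$ at once. This gives the following solution of the problems of \cite{SVW}.

\begin{corollary}\label{corthin}
A random sequence subject to {\rm(\ref{reg})} is invariant under $q$-deletion for every $q\in(0,1)$ if and only if its shape is distributed as that of
$$\big(\exp\{-S(\log\Gamma_j)\}\big)_{j\ge1},$$
where $(S(u),u\in\R)$ is a non-decreasing right-continuous process with stationary increments, independent of $\Gamma$, with $S(\infty)=\infty$. The proper random discrete distributions with this invariance are the normalizations of those sequences for which $\int_0^\infty e^{u-S(u)}\dd u<\infty$ almost surely.
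\end{corollary}

\noindent
Linear $S$ gives $\PD(\alpha,0)$. A non-deterministic two-sided subordinator with mean slope greater than $1$ gives an invariant law which is not a mixture of these. Building thinning-invariant sequences from Poisson points and dilation-stationary objects is an idea of \cite{SVW}. The main content of the corollary is that there are no other solutions.

As in \cite{GHP}, one may also let the laws before and after deletion differ. The result is a version, for unknown scale, of Mecke's characterization of Cox processes \cite{Mecke}.

\begin{corollary}\label{corPK}
Let $P$ be proper, with infinitely many atoms. Its law is a mixture of Poisson-Kingman laws, that is the law of the normalization of $f(\Gamma)$ for a random profile $f$, if and only if for every $q\in(0,1)$ it can be obtained from some proper random discrete distribution by $q$-deletion and renormalization.
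\end{corollary}

We turn to the second parameter. Fix $\theta>-1$ with $\theta\ne0$. Call a random discrete distribution $P$, proper or not, {\em $\theta$-invariant} if for every bounded weight $W$ there is a constant $c(W)$ such that
\begin{equation}\label{thetainv}
\E\big[Z(W)^{-\theta}F(P^W)\big]=c(W)\,\E F(P)
\end{equation}
for all bounded measurable $F$.

\begin{theorem}\label{tilt}
{\rm(i)} For $-1<\theta<0$, the $\theta$-invariant laws are the laws $\PD(\alpha,\theta)$ with $-\theta\le\alpha\le1$.

{\rm(ii)} For $\theta>0$, the formula
\begin{equation}\label{spec}
\E Z(W)^{-\theta}=\exp\Big(-\int\log\|W\|_\alpha\,b(\dd\alpha)\Big),
\end{equation}
required for all bounded weights, defines a bijection between the $\theta$-invariant laws and the measures $b$ on $(-\infty,1]$ of total mass $\theta$ whose restriction to $(-\infty,0)$ has the form $\sum_ja_j\delta_{-a_j}$. Here $(a_j)$ is an empty, finite or infinite sequence of positive numbers, with repetitions allowed. The point mass $b=\theta\delta_\alpha$ corresponds to $\PD(\alpha,\theta)$.
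\end{theorem}

\noindent
The point mass $\theta\delta_\alpha$ with $\alpha<0$ is admissible exactly when $\theta$ is a multiple of $-\alpha$. So the theorem recovers the parameter range in (\ref{eppf}). One numerical identity separates the point masses from the other measures $b$.

\begin{corollary}\label{cor2p}
For $\theta>-1$, $\theta\ne0$, the laws $\PD(\alpha,\theta)$ are characterized by $\theta$-invariance together with
$$(\theta+2)\,p(3)=p(2)\big(1+(\theta+1)p(2)\big).$$
\end{corollary}

\section{Poisson Representations}

Repeated independent displacement of many particles tends to produce a Poisson process with random intensity. This principle underlies Liggett's work on independent particle systems \cite{Lig}, and also \cite{RA}. Our difficulty is that the configuration is known only up to scale, with no control on its growth. We obtain the necessary compactness from the ratios $V_1/V_k$ alone.

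\begin{proposition}\label{cox}
Let $V$ satisfy {\rm(\ref{reg})}. Suppose that for each $n$ there is a random sequence $V^{(n)}\in\cal V$ whose reweighting by independent copies of a variable $W^{(n)}\ge0$ almost surely lies in $\cal V$ and has shape distributed as $[V]$. Suppose also that
\begin{equation}\label{conc}
Q_n(L):=\sup_{x>0}\P(x\le W^{(n)}\le e^Lx)\to0\qquad\mbox{for every }L>0.
\end{equation}
Then $[V]\ed[f(\Gamma)]$ for some random profile $f$.
\end{proposition}

\proof
Fix $n$ and condition on $V^{(n)}$. Write $\P'$ for the conditional probability. The products $Y_i:=V^{(n)}_iW^{(n)}_i$ are then independent. They tend to zero, and infinitely many of them are positive. By the Borel-Cantelli lemmas, the measure $\nu:=\sum_i\P'(Y_i\in\cdot\,)$ on $(0,\infty)$ has finite tails and infinite total mass. Let $f_n$ be its profile, and put $M_n:=[f_n]$. From (\ref{quant}),
\begin{equation}\label{two}
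\nu(f_n(t),\infty)\le t\le\nu[f_n(t),\infty),\qquad t>0.
\end{equation}

We first show that the random measures $M_n$ are tight. Given $0<s<t$, put $\delta:=(1-e^{-s})/2$ and choose an integer $k\ge t/\delta$. By (\ref{two}) and independence, some $Y_i$ is at least $f_n(s)$ with conditional probability at least $2\delta$. By Markov's inequality, $k$ or more of the $Y_i$ exceed $f_n(t)$ with conditional probability at most $\delta$. So with conditional probability at least $\delta$, the ratio of the largest to the $k$th largest $Y_i$ is at least $f_n(s)/f_n(t)$. Removing the conditioning gives
$$
\delta\,\P(M_n(s,t]\ge L)\le\P(\log(V_1/V_k)\ge L).
$$
The right side does not depend on $n$, and it tends to $0$ as $L\to\infty$ by (\ref{reg}). This proves tightness in the vague topology on $(0,\infty)$.

Next we compare the $Y_i$ with a Poisson process. Take independent uniform variables $U_i$ on $[0,1]$ and define
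$$G_i:=\nu(Y_i,\infty)+U_i\,\nu(\{Y_i\})\quad\mbox{if }Y_i>0,$$
and $G_i:=\infty$ otherwise. Under $\P'$ the $G_i$ are independent, the sum of their laws on $(0,\infty)$ is Lebesgue measure, and $Y_i=f_n(G_i)$ almost surely on $\{Y_i>0\}$. For $0<s<t$, (\ref{two}) gives
$$
\P'(G_i\le t)\le\P'(Y_i>f_n(s))+\P'(f_n(t)\le Y_i\le f_n(s))\le s+Q_n(M_n(s,t]).
$$
By the usual coupling of each point with a Poisson process of the same intensity, the conditional law of the points $G_i$ in $(0,t]$ is within total variation distance
$$
\sum_i\P'(G_i\le t)^2\le t\big(s+Q_n(M_n(s,t])\big)
$$
of the unit rate Poisson law. By tightness and (\ref{conc}), the expectation of this bound has upper limit at most $ts$. Since $s$ is arbitrary, the expected distance tends to zero for each $t$.

The $k$ largest $Y_i$ are the values of $f_n$ at the $k$ smallest $G_i$. Therefore, with $\Gamma$ independent of $M_n$, the vector $(M_n(\Gamma_1,\Gamma_j])_{j\le k}$ converges in law to $(\log(V_1/V_j))_{j\le k}$ for each $k$. Let $M$ be a limit in law of a subsequence of $(M_n)$, taken independent of $\Gamma$. Almost surely no $\Gamma_j$ is an atom of $M$, so
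$$(\log(V_1/V_j))_{j\ge1}\ed(M(\Gamma_1,\Gamma_j])_{j\ge1}.$$
Finally, $V_j\to0$ forces $M(1,\infty)=\infty$, so $M$ is the shape of a random profile.
\endpf

The law of a Cox process determines the law of its directing measure; see \cite[Chapter 12]{Kal}. The next lemma shows that this remains true when both are known only up to scale.

\begin{lemma}\label{unique}
For a random profile $f$, the law of $[f(\Gamma)]$ determines the law of $[f]$.
\end{lemma}

\proof
Let $M=[f]$. For $u\ge0$ define its shift by $(\sigma_uM)(s,t]:=M(u+s,u+t]$, $0<s<t$. Given $M$ and $\Gamma_1$, the points
$$\log f(\Gamma_1)-\log f(\Gamma_j)=M(\Gamma_1,\Gamma_j],\qquad j\ge2,$$
form a Poisson process on $[0,\infty)$. Its intensity is the image of Lebesgue measure under $s\mapsto M(\Gamma_1,\Gamma_1+s]$. This intensity is locally finite, and it determines that non-decreasing right-continuous function. So the law of $[f(\Gamma)]$ determines the law of $\sigma_{\Gamma_1}M$.

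For a bounded vaguely continuous $F$, the function $g(u):=\E F(\sigma_uM)$ is bounded and continuous on $[0,\infty)$. Since $\Gamma_1$ is exponential and independent of $M$, we know the function
$$
J(u):=\E F(\sigma_u\sigma_{\Gamma_1}M)=\int_0^\infty e^{-v}g(u+v)\,\dd v,\qquad u\ge0.
$$
Hence we know $\E F(M)=g(0)=J(0)-J'(0+)$.
\endpf

\paragraph{Proof of Corollary \ref{corPK}}
For the `if' part, apply Proposition \ref{cox} with Bernoulli weights of mean $1/n$. Conversely, if $f(\Gamma)$ is summable then so is $f(q\Gamma)$, and $q$-deletion from $f(q\Gamma)$ leaves a sequence distributed as $f(\Gamma)$.
\endpf

\section{Invariant Sequences}

Let $W^{(n)}$ be the product of $n$ independent copies of $W$. These weights satisfy (\ref{conc}). If $\P(W=0)>0$, this is because $Q_n(L)\le\P(W>0)^n$. Otherwise it is the classical decay of the concentration function of a non-degenerate random walk \cite[Chapter III]{Pet}. Reweighting commutes with rescaling, so a $W$-invariant sequence is $W^{(n)}$-invariant for every $n$. By Proposition \ref{cox}, every invariant sequence subject to (\ref{reg}) has the shape law of some $f(\Gamma)$.

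Given $f$, with intensity $\nu$, the positive products $f(\Gamma_j)W_j$ form a Poisson process. Its intensity $T\nu$ is given by
\begin{equation}\label{T}
T\nu(x,\infty)=\E\big[\nu(x/W,\infty);\,W>0\big].
\end{equation}
The products tend to zero almost surely if and only if these tails are finite. In that case we write $Tf$ for the profile of $T\nu$. Since $T$ commutes with rescaling, it acts on shapes. Lemma \ref{unique} now shows that
\begin{equation}\label{reduce}
f(\Gamma)\mbox{ is $W$-invariant}\iff Tf\mbox{ is a.s.\ defined and }[Tf]\ed[f].
\end{equation}

It remains to find the invariant laws of the deterministic map $T$. We use Deny's theorem \cite{Deny}, in the following form. Let $G$ be a closed subgroup of $\R^2$, and let $\rho$ be a finite measure whose support generates $G$ as a closed group. Then every non-negative locally bounded Borel solution of $N=N*\rho$ on $G$ agrees, almost everywhere for Haar measure, with a mixture of real exponential functions which solve the same equation. Equations of this kind were used in the same connection by Liggett \cite{Lig}. The step from a mixture to a single exponential was made in \cite{RA} by a steepness argument. Here we compare the forward and backward speeds of the configuration, which also covers lattice weights.

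\begin{lemma}\label{expo}
Suppose that $H\ne\{0\}$, and that $f$ is a random profile with $[Tf]\ed[f]$. Then almost surely there is an $\alpha>0$ with $\varphi(\alpha)<\infty$ such that the intensity of $f$ satisfies
\begin{equation}\label{semi}
\nu(e^yx,\infty)=e^{-\alpha y}\nu(x,\infty),\qquad x>0,\ y\in H.
\end{equation}
\end{lemma}

\proof
Extend $([T^kf],k\ge0)$ to a stationary sequence of shapes indexed by $\Z$. Choose representatives $f_k$ with $f_0(1)=1$ and $Tf_k=f_{k+1}$ for all $k\in\Z$, and let $\nu_k$ be their intensities. Put
$$X_k:=\log f_k(1),\qquad N_k(x):=\nu_k(e^x,\infty).$$
Each increment $X_{k+1}-X_k$ is the same function of $[f_k]$. Hence
\begin{equation}\label{speed}
X_k\ed-X_{-k}\qquad\mbox{for every }k\ge1.
\end{equation}
Define the forward and backward speeds
$$A:=\liminf_{k\to\infty}X_k/k,\qquad B:=\limsup_{k\to\infty}(-X_{-k})/k.$$
By (\ref{speed}) and Fatou's lemma,
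\begin{equation}\label{fatou}
\E\arctan A\le\E\arctan B.
\end{equation}

Now fix a realization. By (\ref{T}),
\begin{equation}\label{harm}
N_{k+1}(x)=\E\big[N_k(x-\log W);\,W>0\big].
\end{equation}
The law of $(\log W,1)$, restricted to $\{W>0\}$, has a support which generates $H\times\Z$. Deny's theorem therefore gives a non-zero measure $m$ on $\{\alpha:\varphi(\alpha)<\infty\}$ with
\begin{equation}\label{deny}
N_k(x)=\int e^{-\alpha x}\varphi(\alpha)^k\,m(\dd\alpha),\qquad(x,k)\in H\times\Z.
\end{equation}
When $H=\R$ there is no exceptional null set, because the left side is monotone in $x$ and the right side is convex. Since $N_0(x)\to0$ as $x\to\infty$, the measure $m$ is carried by $\alpha>0$.

On the set where $\alpha>0$ and $\varphi(\alpha)<\infty$, the function $\lambda(\alpha):=\alpha^{-1}\log\varphi(\alpha)$ is strictly increasing. This is Lyapunov's inequality, which is strict because $W$ is not constant. Let $I$ be a compact subset of this set with $m(I)>0$. Choose $x\in H$ with $X_k\le x\le X_k+h$, where $h=0$ if $H=\R$. By (\ref{two}) and (\ref{deny}),
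$$1\ge N_k(X_k)\ge N_k(x)\ge m(I)\min_{\alpha\in I}\exp\{\alpha(k\lambda(\alpha)-x)\}.$$
It follows that $X_k\ge\min_{\alpha\in I}k\lambda(\alpha)-C$ for all $k\in\Z$, with $C$ independent of $k$. Letting $k\to+\infty$ and $k\to-\infty$, we obtain
$$A\ge\lambda(\min I),\qquad B\le\lambda(\max I).$$
If $m$ is concentrated at one point, this gives $B\le A$. Otherwise there are two such sets with $\max I_1<\min I_2$, and then
$$B\le\lambda(\max I_1)<\lambda(\min I_2)\le A.$$
In view of (\ref{fatou}), the second alternative has probability zero. So $m$ is concentrated at a single $\alpha$.

This proves (\ref{semi}) if $H=\R$. If $H=h\Z$, fix $z\in[0,h)$. The function $N_k(x+z)$ also solves (\ref{harm}) on $H\times\Z$, so it has a representation (\ref{deny}) with some measure $m_z$. At $k=0$ it is bounded above by $N_0(x)$, a constant multiple of $e^{-\alpha x}$. Letting $x\to\pm\infty$ shows that $m_z$ is concentrated at the same $\alpha$. This gives (\ref{semi}) for all $x$.
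\endpf

\paragraph{Proof of Theorem \ref{main}}
Uniqueness is Lemma \ref{unique}. For the rest, it suffices to solve (\ref{reduce}).

If $H=\{0\}$, then $T\nu=q\nu$, so $Tf(t)=f(t/q)$ and (\ref{reduce}) is condition (iii).

Suppose that $H\ne\{0\}$. By Lemma \ref{expo}, invariance implies (\ref{semi}) with $\varphi(\alpha)<\infty$. By (\ref{quant}), relation (\ref{semi}) says that $f$ is a multiple of $t^{-1/\alpha}$ if $H=\R$, and that $f(e^{\alpha h}t)=e^{-h}f(t)$ if $H=h\Z$. Conversely, for any such $f$ with $\varphi(\alpha)<\infty$, substituting (\ref{semi}) in (\ref{T}) gives $T\nu=\varphi(\alpha)\nu$. That is, $Tf(t)=f(t/\varphi(\alpha))$. For a power function this has the same shape as $f$, which proves (i). In the lattice case (\ref{reduce}) becomes the last condition in (ii).
\endpf

Corollary \ref{corPD} follows because $\sum_j\Gamma_j^{-1/\alpha}$ is finite exactly when $\alpha<1$. Corollary \ref{corthin} follows on putting $S(u)=-\log f(e^u)$.

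\section{The invariance property without the regularity condition}\label{secfails}

Let $V$ be $W$-invariant, and let $K\le\infty$ be the number of its positive terms. Reweighting cannot increase $K$, and it preserves the law of $K$. So it preserves $K$ almost surely, and $V$ remains invariant when conditioned on any value of $K$ which has positive probability.

Suppose that $K=k<\infty$. Then $W>0$ almost surely, since otherwise $K$ could decrease. Suppose also that $k\ge2$, and reweight by $W^{(n)}$. For any fixed pair of terms, the probability that their ratio then lies in $[e^{-L},e^L]$ is at most $Q_n(2L)$. Hence
$$\P(V_1/V_2\le e^L)\le k^2Q_n(2L)\to0\qquad\mbox{for every }L,$$
which is impossible. Thus the only finite solution is $\bf 1$, and it is a solution exactly when $W>0$ almost surely.

Now let $\E W<\infty$, and let $P$ be a possibly improper random discrete distribution with $P^W\ed P$. The event $\{P_*>0\}$ is preserved by reweighting, so we may condition on it. Reweighting replaces $R:=1/P_*$ by
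$$R':=R\,Z(W)/\E W,$$
and $\E(R'\mid P)=R$. Since $R'\ed R$, the strict form of Jensen's inequality for $x/(1+x)$ gives $R'=R$ almost surely. Then $Z(W)$ is constant given $P$, which forces $P={\bf 0}$.

The general invariant random discrete distribution is therefore a mixture of at most three components. The first is a normalized summable solution from Theorem \ref{main}. The second is $\bf 1$, allowed if $W>0$ almost surely. The third is $\bf 0$, allowed if $\E W<\infty$.

\section{Tilting and the two-parameter family}

In this section $\theta>-1$, $\theta\ne0$, and
$$c(W):=\E Z(W)^{-\theta},$$
which is necessarily the constant in (\ref{thetainv}). We also need unnormalized configurations $X=(x_1\ge x_2\ge\cdots\ge 0;\ x_*)$, where $x_*\ge0$ and the total mass $\Sigma:=x_*+\sum_jx_j$ is finite. For these, $Z_X(\xi):=\sum_jx_j\xi_j+x_*\E\xi$.

\begin{lemma}\label{det}
The law of a random configuration $X$ is determined by the numbers $\E\exp(-Z_X(\xi))$ for bounded $\xi\ge0$. The law of a random discrete distribution is determined by $c$.
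\end{lemma}

\proof
Consider the functions $e_\xi(X):=e^{-x_*\E\xi}\prod_j\E e^{-x_j\xi}$. They form a multiplicative class, since $e_\xi e_{\xi'}=e_{\xi+\xi'}$ for independent $\xi$ and $\xi'$. If $\xi$ equals $s$ with probability $\varepsilon$, and $0$ otherwise, then
$$-\varepsilon^{-1}\log e_\xi(X)\to sx_*+\sum_j(1-e^{-sx_j})\qquad\mbox{as }\varepsilon\to0.$$
These limits, for rational $s>0$, determine $X$. So the $e_\xi$ generate the Borel $\sigma$-field, and the first claim follows from the monotone class theorem. For the second claim, the Taylor coefficients of $c(1+s\xi)$ at $s=0$ give all moments of the bounded variable $Z(\xi)$, because $(\theta)_n\ne0$.
\endpf

\begin{lemma}\label{mult}
$P$ is $\theta$-invariant if and only if $c(WW')=c(W)c(W')$ for all independent bounded weights $W$ and $W'$.
\end{lemma}

\proof
Reweighting $P^W$ by $W'$ produces the normalizing sum $Z(WW')/Z(W)$. So the law of $P^W$, tilted by the density $Z(W)^{-\theta}/c(W)$, has the transform $W'\mapsto c(WW')/c(W)$. Now apply Lemma \ref{det}.
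\endpf

In particular, (\ref{MK}) shows that $\PD(\alpha,\theta)$ is $\theta$-invariant. For the converse we use a theorem of Mu, Pomatto, Strack and Tamuz \cite[Theorem 1]{MPST}, which arose in decision theory. Let $\Phi$ be a real function of the law of a bounded random variable. Suppose that $\Phi$ fixes constants, is monotone for the stochastic order, and is additive over independent sums. Their theorem states that there is a unique probability measure $\mu$ on $[-\infty,\infty]$ with
\begin{equation}\label{mas}
\Phi(\log W)=\int\log\|W\|_\alpha\,\mu(\dd\alpha)
\end{equation}
for all bounded weights. Here $\|W\|_{\infty}$ and $\|W\|_{-\infty}$ are the essential supremum and infimum.

\begin{lemma}\label{spectral}
If $P$ is $\theta$-invariant, then {\rm(\ref{spec})} holds with $b=\theta\mu$, for a unique probability measure $\mu$ on $(-\infty,1]$.
\end{lemma}

\proof
Put $\Phi(\log W):=-\theta^{-1}\log c(W)$. This function fixes constants. It is monotone, by coupling the weights, and it is additive by Lemma \ref{mult}. So (\ref{mas}) holds, and it remains to locate $\mu$.

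Let $W$ equal $w$ with probability $\varepsilon$, and $1$ otherwise. As $\varepsilon\to0$, the left side of (\ref{mas}) tends to $0$. The right side tends to $\mu(\{\infty\})\log w$ if $w>1$, and to $\mu(\{-\infty\})\log w$ if $w<1$. So $\mu$ has no mass at $\pm\infty$.

Next take $w>1$ and $\varepsilon=1/w$. Since $\theta>-1$, the power mean inequality gives $\Phi(\log W)\le\log\E Z(W)\le\log2$. On the other hand, $\log\|W\|_\alpha$ is non-negative for every $\alpha$, and is at least $(1-1/\alpha)\log w$ for $\alpha>1$. Letting $w\to\infty$ shows that $\mu(1,\infty)=0$.
\endpf

The task is now to decide which measures $\mu$ come from a random discrete distribution. For $w>1$ write
$$u_w(\alpha):=(w^\alpha-1)/\alpha,\qquad u_w(0):=\log w.$$
This function is positive and increasing in $\alpha$, hence bounded on $(-\infty,1]$.

\paragraph{Proof of Theorem \ref{tilt}(i)}
Let $r:=-\theta\in(0,1)$, and let $P$ be $\theta$-invariant. The function $z^r$ is concave and $Z$ is linear in the weights. So for any jointly distributed bounded weight $W$ and bounded $\xi,\xi'\ge0$,
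\begin{equation}\label{submod}
c(W+\xi+\xi')+c(W)\le c(W+\xi)+c(W+\xi').
\end{equation}
Let $W$ equal $w>1$ with probability $q<1$, and $1$ otherwise. Take disjoint subevents of $\{W=1\}$, with probabilities $\varepsilon$ and $\varepsilon'$. Let $\xi$ be the indicator of the first, and let $\xi'$ be $w-1$ times the indicator of the second. With $\varphi(\alpha)=1-q+qw^\alpha$, Lemma \ref{spectral} gives
$$
c(W+\xi+\xi')=\exp\Big(r\int\alpha^{-1}\log\big[\varphi(\alpha)+\varepsilon\alpha u_2(\alpha)+\varepsilon'\alpha u_w(\alpha)\big]\,\mu(\dd\alpha)\Big),
$$
the integrand being defined at $\alpha=0$ by continuity. By (\ref{submod}), the mixed derivative of this expression at $\varepsilon=\varepsilon'=0$ is non-positive. Differentiation under the integral is justified by $\varphi\ge1-q$, and it yields
\begin{equation}\label{cov}
r\int\frac{u_2}{\varphi}\,\dd\mu\int\frac{u_w}{\varphi}\,\dd\mu\le\int\frac{\alpha\,u_2u_w}{\varphi^2}\,\dd\mu.
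\end{equation}
The choice $q=0$, $w=2$ shows that $\mu(0,1]>0$. It also shows that $\alpha\ge r$ if $\mu=\delta_\alpha$.

Now let $\beta\in(0,1)$ be a point which is not an atom of $\mu$, and choose $q/(1-q)=w^{-\beta}$. Then (\ref{cov}) reads
$$
r\int g_w\,\dd\mu\int h_w\,\dd\mu\le\int\alpha\,g_wh_w\,\dd\mu,
\qquad g_w:=\frac{u_2(\alpha)}{1+w^{\alpha-\beta}},\quad h_w:=\frac{w^{-\beta}u_w(\alpha)}{1+w^{\alpha-\beta}}.
$$
On $(-\infty,1]$ we have $g_w\le1$, $|\alpha|g_w\le1$ and $h_w\le2/\beta$. For the last bound, use $h_w\le1/\alpha$ if $\alpha\ge\beta/2$, and $h_w\le w^{-\beta}u_w(\beta/2)$ otherwise. As $w\to\infty$, for $\alpha\ne\beta$,
$$g_w\to u_2(\alpha)\,1(\alpha<\beta),\qquad h_w\to\alpha^{-1}1(\alpha>\beta).$$
Bounded convergence gives $\mu(-\infty,\beta)\,\mu(\beta,1]=0$. This holds for a dense set of $\beta\in(0,1)$, and $\mu(0,1]>0$. Hence $\mu=\delta_\alpha$ for some $\alpha\in[r,1]$. By (\ref{MK}) and Lemma \ref{det}, the law of $P$ is $\PD(\alpha,\theta)$.
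\endpf

\paragraph{Proof of Theorem \ref{tilt}(ii)}
Let $\theta>0$ and let $P$ be $\theta$-invariant, with $b$ as in Lemma \ref{spectral}. We obtain the condition on the negative half-line from the zeros of a generating function, in the spirit of the classical theory of totally positive sequences.

Fix $w>1$. For $0<s<1$, let $W$ equal $1$ with probability $s$, and $w$ otherwise, and put $G(s):=c(W)$. Let $\gamma$ be an independent gamma variable with shape $\theta$ and unit scale. Set $y_j:=(w-1)\gamma P_j$ and $y_*:=(w-1)\gamma P_*$. Then
$$
G(s)=\E e^{-\gamma Z(W-1)}=\E\Big[e^{-(1-s)y_*}\prod_j\big(e^{-y_j}+s(1-e^{-y_j})\big)\Big].
$$
This is the probability generating function of an almost surely finite count. So $G$ extends analytically to the unit disc. There $G'/G$ is meromorphic, with simple poles whose residues are positive integers. By (\ref{spec}), for $0<s<1$,
$$
\frac{G'(s)}{G(s)}=\int\frac{u_w(\alpha)}{w^\alpha+s(1-w^\alpha)}\,b(\dd\alpha).
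$$
On the range $w^\alpha\ge1/2$, the denominator has modulus at least $(1-|s|)/2$ for complex $|s|<1$. That part of the integral is therefore analytic in the disc. On the remaining range, write $\alpha=-a$. The integrand becomes
$$\frac1a\cdot\frac1{s+(w^a-1)^{-1}}.$$
So the remaining part is the Stieltjes transform of a finite measure on $(-1,0)$, namely the image of $|\alpha|^{-1}b(\dd\alpha)$ under the injective map $\alpha\mapsto-(w^{-\alpha}-1)^{-1}$. This transform continues meromorphically to the disc, with positive integer residues. By Stieltjes inversion, the measure is a sum of atoms of integer mass. Letting $w\to\infty$, we conclude that $|\alpha|^{-1}b(\dd\alpha)$ is a sum of atoms of integer mass on all of $(-\infty,0)$. This is the stated condition.

Conversely, let $b$ satisfy the condition. Let $D$ be a gamma random measure on $(0,1]$ with shape measure $\alpha^{-1}b(\dd\alpha)$, so that
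$$\E\exp\Big(-\int g\,\dd D\Big)=\exp\Big(-\int_{(0,1]}\log(1+g(\alpha))\,\alpha^{-1}b(\dd\alpha)\Big),\qquad g\ge0.$$
Form a configuration $X$ with $x_*:=D(\{1\})$ and with two kinds of atoms. The first are independent gamma variables with shapes $a_j$. The second are the points of a process which, given $D$, is Poisson with intensity
$$
\Big(b(\{0\})+\int_{(0,1)}\frac{\alpha\,x^{-\alpha}}{\Gamma(1-\alpha)}\,D(\dd\alpha)\Big)x^{-1}e^{-x}\,\dd x.
$$
The first kind is taken independent of $D$ and of the second kind. The total mass $\Sigma$ has mean $\theta$, so it is finite.

Let $W\ge1$ be a bounded weight. Integrating out the atoms gives
$$
\E\big[e^{-Z_X(W-1)}\mid D\big]=\prod_j\E W^{-a_j}\cdot\exp\Big(-b(\{0\})\,\E\log W-\int(\E W^\alpha-1)\,D(\dd\alpha)\Big).
$$
Averaging over $D$, we find that
\begin{equation}\label{cb}
\E e^{-Z_X(W-1)}=c_b(W),
\end{equation}
where $c_b(W)$ denotes the right side of (\ref{spec}). Constant weights show that $\Sigma$ is a gamma variable with shape $\theta$.

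Put $P:=X/\Sigma$. We claim that $P$ is independent of $\Sigma$. For $w\ge1$, tilt the law of $X$ by the density $w^\theta e^{-(w-1)\Sigma}$. By (\ref{cb}), the tilted expectation of $\exp(-Z_{wX}(W-1))$ is $w^\theta c_b(wW)=c_b(W)$. By Lemma \ref{det}, the tilted law of $wX$ is the original law of $X$. In particular the tilt does not change the law of $P$, so
$$\E\big[e^{-(w-1)\Sigma}F(P)\big]=w^{-\theta}\,\E F(P),\qquad w\ge1.$$
This proves the claim.

Integrating out $\Sigma$ in (\ref{cb}) now gives $c(W)=c_b(W)$ for $W\ge1$, and then for all bounded weights by homogeneity. The function $c_b$ is multiplicative, so $P$ is $\theta$-invariant by Lemma \ref{mult}. The correspondence is one-to-one by Lemmas \ref{det} and \ref{spectral}, and (\ref{MK}) identifies the point masses.
\endpf

\paragraph{Proof of Corollary \ref{cor2p}}
Let $P$ be $\theta$-invariant. By Theorem \ref{tilt}, the measure $\mu$ of Lemma \ref{spectral} has compact support. Apply (\ref{spec}) to $W=1+s\xi$, where $\xi$ is a Bernoulli variable with mean $\varepsilon$ and $s$ is small. Expand the left side using (\ref{mom}), and differentiate at $\varepsilon=0$. This gives
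$$\sum_{n\ge1}\frac{(-s)^n}{n!}(\theta)_n\,p(n)=-\theta\int\frac{(1+s)^\alpha-1}{\alpha}\,\mu(\dd\alpha).$$
Comparing coefficients,
$$(\theta+1)_{n-1}\,p(n)=\int(1-\alpha)_{n-1}\,\mu(\dd\alpha).$$
The cases $n=2$ and $n=3$ show that the variance of $\mu$ equals
$$(\theta+1)\big[(\theta+2)p(3)-p(2)\big(1+(\theta+1)p(2)\big)\big].$$
It vanishes if and only if $\mu$ is a point mass, that is, if and only if $P$ belongs to the two-parameter family.
\endpf

\begin{thebibliography}{99}

\bibitem{Arg} L.-P. Arguin. A dynamical characterization of Poisson-Dirichlet distributions. {\em Electron. Commun. Probab.} 12 (2007), 283--290.

\bibitem{AA} L.-P. Arguin and M. Aizenman. On the structure of quasi-stationary competing particle systems. {\em Ann. Probab.} 37 (2009), 1080--1113.

\bibitem{Deny} J. Deny. Sur l'\'equation de convolution $\mu=\mu*\sigma$. {\em S\'eminaire Brelot-Choquet-Deny, Th\'eorie du potentiel} 4 (1959/60), expos\'e 5.

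\bibitem{GLMP} M. F. Gil-Leyva, A. Lijoi, R. H. Mena and I. Pr\"unster. Markov stick-breaking processes. arXiv:2601.16561, 2026.

\bibitem{GHP} A. Gnedin, C. Haulk and J. Pitman. Characterizations of exchangeable partitions and random discrete distributions by deletion properties. In {\em Probability and Mathematical Genetics}, Cambridge University Press, 2010.

\bibitem{Kal} O. Kallenberg. {\em Foundations of Modern Probability}, 2nd edition. Springer, 2002.

\bibitem{K75} J. F. C. Kingman. Random discrete distributions. {\em J. Roy. Statist. Soc. B} 37 (1975), 1--22.

\bibitem{K78a} J. F. C. Kingman. Random partitions in population genetics. {\em Proc. Roy. Soc. London A} 361 (1978), 1--20.

\bibitem{K78b} J. F. C. Kingman. The representation of partition structures. {\em J. London Math. Soc.} 18 (1978), 374--380.

\bibitem{Lig} T. M. Liggett. Random invariant measures for Markov chains, and independent particle systems. {\em Z. Wahrsch. Verw. Gebiete} 45 (1978), 297--313.

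\bibitem{Mecke} J. Mecke. Eine charakteristische Eigenschaft der doppelt stochastischen Poissonschen Prozesse. {\em Z. Wahrsch. Verw. Gebiete} 11 (1968), 74--81.

\bibitem{MPST} X. Mu, L. Pomatto, P. Strack and O. Tamuz. Monotone additive statistics. {\em Econometrica} 92 (2024), 995--1031.

\bibitem{Pet} V. V. Petrov. {\em Sums of Independent Random Variables}. Springer, 1975.

\bibitem{P95} J. Pitman. Exchangeable and partially exchangeable random partitions. {\em Probab. Theory Related Fields} 102 (1995), 145--158.

\bibitem{P03} J. Pitman. Poisson-Kingman partitions. In {\em Statistics and Science: A Festschrift for Terry Speed}, IMS, 2003, 1--34.

\bibitem{P18} J. Pitman. Random weighted averages, partition structures and generalized arcsine laws. arXiv:1804.07896, 2018.

\bibitem{PY} J. Pitman and M. Yor. The two-parameter Poisson-Dirichlet distribution derived from a stable subordinator. {\em Ann. Probab.} 25 (1997), 855--900.

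\bibitem{RA} A. Ruzmaikina and M. Aizenman. Characterization of invariant measures at the leading edge for competing particle systems. {\em Ann. Probab.} 33 (2005), 82--113.

\bibitem{Shk} M. Shkolnikov. Competing particle systems evolving by i.i.d.\ increments. {\em Electron. J. Probab.} 14 (2009), 728--751.

\bibitem{SVW} S. Starr, B. Vermesi and A. Wei. About thinning invariant partition structures. {\em J. Stat. Phys.} 148 (2012), 325--344.

\bibitem{TVY} N. Tsilevich, A. Vershik and M. Yor. An infinite-dimensional analogue of the Lebesgue measure and distinguished properties of the gamma process. {\em J. Funct. Anal.} 185 (2001), 274--296.

\end{thebibliography}

\end{document}
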